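\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of a density result for homogeneous Sobolev spaces]
{A short proof of a density result for\\ homogeneous Sobolev spaces on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nandi, Rajala and Schultz that
$W^{k,\infty}(\Omega)\cap C^\infty(\Omega)$ is dense in $L^{k,p}(\Omega)$ for every
bounded simply connected planar domain $\Omega$, all $k\ge1$ and all $1\le p<\infty$.
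The proof uses mollification, Taylor's formula and one application of
Janiszewski's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Sobolev function on an open set can always be approximated by functions that are
smooth in that set, as Meyers and Serrin \cite{MS} proved. Control of the
approximating functions near the boundary is a different matter. O'Farrell
\cite{OFarrell} found an infinitely connected domain in which one cannot ask for
their derivatives to be bounded. For simply connected domains in the plane the
situation is better. After work of Lewis \cite{Lewis} on Jordan domains and of
Giacomini and Trebeschi \cite{GT} on exponents below $2$, Koskela and Zhang
\cite{KZ} proved the density of $W^{1,\infty}(\Omega)$ in $W^{1,p}(\Omega)$ for all
bounded simply connected $\Omega\subset\R^2$. Koskela, Rajala and Zhang \cite{KRZ}
extended this to Gromov hyperbolic domains in $\R^n$.

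This note concerns derivatives of arbitrary order. We write $\nabla^ku$ for the
vector of the distributional derivatives $\nabla^\alpha u$ with $|\alpha|=k$. The
homogeneous Sobolev space
\[
L^{k,p}(\Omega)=\{u\in L^1_{\mathrm{loc}}(\Omega): |\nabla^ku|\in L^p(\Omega)\}
\]
carries the seminorm $\|\nabla^ku\|_{L^p(\Omega)}$, and $W^{k,\infty}(\Omega)$
consists of the functions whose derivatives of orders $0,\dots,k$ are bounded. We
give a new proof of the following theorem of Nandi, Rajala and Schultz
\cite[Theorem 1.1]{NRS}.

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset\R^2$ is a bounded simply connected domain, $k\in\N$ and
$1\le p<\infty$. For each $u\in L^{k,p}(\Omega)$ and $\epsilon>0$ there is
$v\in W^{k,\infty}(\Omega)\cap C^\infty(\Omega)$ with
$\|\nabla^k(u-v)\|_{L^p(\Omega)}<\epsilon$.
\end{theorem}

We follow the general plan of \cite{NRS}: keep the function on a large core of
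$\Omega$, and outside the core glue together polynomials taken from the core. The
gluing and the comparison of polynomials along chains go back to Whitney
\cite{Whitney} and Jones \cite{J}. The difficulty is to choose the polynomials so
that neighbouring ones are close. In \cite{NRS} the core is built from Whitney
squares and is shown to be bounded by a Jordan curve. The rest of the domain is cut
along short arcs into cyclically ordered pieces, and a further topological analysis
shows that only consecutive pieces interact. Ortiz and Rajala \cite{OR} rely on the
same decomposition for their Orlicz--Sobolev version of the theorem. Nandi
\cite{Nandi} gives another proof, valid in Gromov hyperbolic domains, which rests on
the ball separation and Gehring--Hayman properties of quasihyperbolic geodesics.

Here we need no Whitney decomposition, no cuts or geodesics, and no information on
the boundary of the core. They are replaced by one observation,
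Lemma~\ref{lma:slide}: if a disk can be slid inside $\Omega$ from one position to
another, then this can be done while keeping it in contact with any given connected
subset of $\Omega$ that contains the two centres. The analytic part then reduces to
a single pointwise estimate, which does not involve $p$.

Several of the ingredients have precedents. Components of the intersections of
$\Omega$ with cubes are used in \cite{Nandi}. Giving each remote part of the domain
the data of one nearby piece of the core is an idea found in \cite{KRZ,Nandi} and in
the partition theorem of Roginskaya and Wojciechowski \cite{RW}. A relative of
Lemma~\ref{lma:slide}, for two nearby points in a Jordan domain, is due to Vellis and
Wu \cite[Lemma 4.3]{VW}, and Rempe \cite[Lemma 2.1]{Rempe} uses Janiszewski's theorem
in a similar way to reroute curves.

Our estimate also gives approximation by globally smooth functions. For Jordan
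domains the next statement is \cite[Corollary 1.3]{NRS}. As there and in \cite{KZ},
it is obtained by working in a slightly larger domain.

\begin{corollary}\label{cor:global}
Suppose that $\Omega\subset\R^2$ is a bounded domain and that $\partial\Omega$ is
also the boundary of the unbounded component of $\R^2\setminus\overline\Omega$. Then
$C^\infty(\R^2)$ is dense in $L^{k,p}(\Omega)$ for all $k\in\N$ and $1\le p<\infty$.
\end{corollary}

Section~\ref{sec:preli} contains the standard tools. In Section~\ref{sec:decomp} we
prove the sliding lemma and use it to decide where the polynomials are taken from.
Theorem~\ref{thm:main} and Corollary~\ref{cor:global} are proved in
Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:preli}

Throughout, $B(x,r)$ is an open disk, $B(A,r)=\bigcup_{x\in A}B(x,r)$, and $C$ stands
for constants that depend only on $k$. Unless stated otherwise, $\Omega\subset\R^2$ is
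a bounded simply connected domain. We put
\[
d(x)=\dist(x,\R^2\setminus\Omega),\qquad x\in\R^2.
\]

Let $\Sph=\R^2\cup\{\infty\}$. Recall that a planar domain is simply connected
exactly when its complement in $\Sph$ is connected \cite[Theorem 13.11]{Rudin}. The
other topological fact we use is the following classical one; see
\cite[Section 1.1]{Pommerenke}.

\begin{lemma}[Janiszewski's theorem]\label{lma:jan}
Let $E,F\subset\Sph$ be closed sets with $E\cap F$ connected. If two points lie in
the same component of $\Sph\setminus E$ and in the same component of
$\Sph\setminus F$, then they lie in the same component of $\Sph\setminus(E\cup F)$.
\end{lemma}

\subsection{A partition of unity}

Fix once and for all $\varphi\in C_c^\infty(B(0,1))$ whose translates by $\Z^2$ sum
to $1$. Given $r>0$, a \emph{cell} is a component $U$ of $\Omega\cap B(z,r)$ for some
$z\in r\Z^2$. Cells that come from different points $z$ are regarded as different.
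The cells are open, and each point of $\Omega$ lies in at least one and at most four
of them. Define on $\Omega$
\[
\psi_U(x)=\varphi\Big(\frac{x-z}{r}\Big)\chi_U(x).
\]
Let $x\in\Omega$. A small enough disk around $x$ lies in every cell that contains
$x$, and all the other functions $\psi_U$ vanish on this disk. Hence
$\psi_U\in C^\infty(\Omega)$, the family $\{\psi_U\}$ is locally finite in $\Omega$,
and
\begin{equation}\label{eq:pu}
\sum_U\psi_U=1,\qquad |\nabla^\alpha\psi_U|\le Cr^{-|\alpha|}\quad\text{for }|\alpha|\le k.
\end{equation}

\subsection{Taylor polynomials}

For a smooth function $w$, let $T_a$ be its Taylor polynomial of degree $k-1$ at
$a$. If $|a-b|<r$ and $|\nabla^kw|\le M$ on the segment $[a,b]$, then Taylor's
formula gives
\begin{equation}\label{eq:taylor}
|\nabla^\alpha(w-T_a)(b)|\le CMr^{k-|\alpha|}\qquad\text{for }|\alpha|\le k.
\end{equation}

\begin{lemma}\label{lma:chain}
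Let $\gamma\subset B(x,15r)$ be a curve from $a$ to $b$, and let $w$ be smooth with
$|\nabla^kw|\le M$ in $B(\gamma,r/2)$. Then
\[
|\nabla^\alpha(T_b-T_a)(x)|\le CMr^{k-|\alpha|}\qquad\text{for }|\alpha|\le k.
\]
\end{lemma}

\begin{proof}
Take points $a=y_0,y_1,\dots,y_m=b$ on $\gamma$ with $|y_i-y_{i-1}|<r$ and with $m$
as small as possible. By minimality the disks $B(y_{2i},r/2)$ are disjoint. They lie
in $B(x,16r)$, so $m\le 2\cdot32^2$.

Each segment $[y_{i-1},y_i]$ lies in $B(\gamma,r/2)$. At $y_i$, the polynomial
$T_{y_i}-T_{y_{i-1}}$ has the same derivatives of order less than $k$ as
$w-T_{y_{i-1}}$, and these are bounded by \eqref{eq:taylor}. Expanding the
polynomial around $y_i$ and using $|x-y_i|<15r$, we get
$|\nabla^\alpha(T_{y_i}-T_{y_{i-1}})(x)|\le CMr^{k-|\alpha|}$. Now sum over $i$.
\end{proof}

\section{Decomposition of the domain}\label{sec:decomp}

Fix $r>0$ and a component $D$ of the open set $\{d>r\}$. This is our core. The next
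lemma is the only step of the proof of Theorem~\ref{thm:main} that uses simple
connectedness.

\begin{lemma}\label{lma:slide}
If $W\subset\Omega$ is connected, then any two points $a,b\in D\cap W$ can be joined
by a curve in $D\cap B(W,r)$.
\end{lemma}

\begin{proof}
Consider the closed subsets of $\Sph$
\[
E=\{d\le r\}\cup\{\infty\},\qquad
F=\big\{\dist(\cdot,W)\ge\min(d,r)\big\}\cup\{\infty\}.
\]
Neither of them separates $a$ from $b$, because $E$ misses $D$ and $F$ misses $W$.
Their intersection
\[
E\cap F=\{d\le r\text{ and }d\le\dist(\cdot,W)\}\cup\{\infty\}
\]
contains the connected set $\Sph\setminus\Omega$. Let $x\in E\cap F\cap\Omega$, and
let $x^*$ be a point of $\R^2\setminus\Omega$ nearest to $x$. For $y\in[x,x^*]$ we
have $d(y)\le r$ and
\[
d(y)\le|y-x^*|=d(x)-|x-y|\le\dist(x,W)-|x-y|\le\dist(y,W).
\]
So $[x,x^*]\subset E\cap F$, and it follows that $E\cap F$ is connected. By
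Lemma~\ref{lma:jan}, some curve joins $a$ to $b$ in the open set
$\Sph\setminus(E\cup F)=\{d>r\}\cap B(W,r)$. As this curve starts in $D$, it stays
in $D$.
\end{proof}

A cell coming from a disk $B(z,r)\subset D$, and hence equal to that disk, is called
\emph{inner}. We now attach a point of the core to every cell.

\begin{lemma}\label{lma:anchor}
There are points $a_U\in D$, one for each cell $U$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},ref=(\roman*)]
\item\label{it:inner} If $U$ is inner, then $a_U$ is its centre.
\item\label{it:join} If $x\in U\cap U'$, then either $a_U=a_{U'}$, or $a_U$ and
$a_{U'}$ can be joined by a curve in $D\cap B(x,15r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=B(D,r)\subset\Omega$. Call a cell \emph{near} if it meets $G$, and \emph{far}
otherwise. For a near cell $U$, choose $a_U\in D$ so that $B(a_U,r)$ meets $U$,
taking the centre if $U$ is inner. Set
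\[
W_U=U\cup B(a_U,r)\subset B(a_U,3r).
\]

The union of the far cells is open and disjoint from $G$. Let $V$ be one of its
components. Since $\Omega$ is connected and $V\ne\Omega$, there is a point in
$\Omega\cap\partial V$, and this point lies in no far cell. Fix a cell $N$ containing
it. Then $N$ is near and meets $V$. For all far cells $U\subset V$, set
\[
a_U=a_N,\qquad W_U=V\cup W_N.
\]
For every cell $U$, near or far, $W_U$ is now a connected subset of $\Omega$ that
contains $U$ and $a_U$, and
\begin{equation}\label{eq:small}
W_U\cap G\subset B(a_U,3r).
\end{equation}

Let $x\in U\cap U'$. If both cells are far, they lie in the same $V$, so
$a_U=a_{U'}$. We may therefore assume that $U$ is near, and then $|x-a_U|<3r$. The
set $W=W_U\cup W_{U'}$ is connected, so Lemma~\ref{lma:slide} gives a curve
$\gamma\subset D\cap B(W,r)$ from $a_U$ to $a_{U'}$. For each $y\in\gamma$, the disk
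$B(y,r)$ lies in $G$ and meets $W$. Thus \eqref{eq:small} implies
\[
\gamma\subset B(a_U,4r)\cup B(a_{U'},4r).
\]
These two disks intersect, because $\gamma$ is connected and meets both. Hence
$\gamma\subset B(a_U,12r)\subset B(x,15r)$.
\end{proof}

\section{Approximation}\label{sec:approx}

We first extend a smooth function from the inner part of the core to all of
$\Omega$.

\begin{proposition}\label{prop:ext}
Let $D$ be a component of $\{d>r\}$ and let $w\in C^\infty(B(D,r/2))$. There is
$v\in W^{k,\infty}(\Omega)\cap C^\infty(\Omega)$ such that $v(x)=w(x)$ whenever
$B(x,2r)\subset D$, and
\begin{equation}\label{eq:pointwise}
|\nabla^kv(x)|\le CM(x)\quad\text{for all }x\in\Omega,\qquad\text{where }
M(x)=\sup_{B(D,r/2)\cap B(x,16r)}|\nabla^kw|.
\end{equation}
Here the supremum over the empty set is $0$.
\end{proposition}

\begin{proof}
With the points $a_U$ of Lemma~\ref{lma:anchor}, define
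\[
v=\sum_U\psi_Uf_U,\qquad
f_U=\begin{cases} w&\text{if $U$ is inner,}\\ T_{a_U}&\text{otherwise.}\end{cases}
\]
Then $v\in C^\infty(\Omega)$. The derivatives of $w$ up to order $k$ are bounded on
the compact set $\overline D$, and $\Omega$ is bounded. So the derivatives of $f_U$
up to order $k$ are bounded on $U$, uniformly in $U$. Since at most four cells
contain any given point, \eqref{eq:pu} yields $v\in W^{k,\infty}(\Omega)$. If
$B(x,2r)\subset D$, then all cells containing $x$ are inner, and so $v(x)=w(x)$.

To prove \eqref{eq:pointwise}, fix $x\in\Omega$ and a cell $U'\ni x$, and put
$P=T_{a_{U'}}$. For every cell $U\ni x$ and $|\alpha|\le k$ we have
\[
|\nabla^\alpha(f_U-P)(x)|
\le|\nabla^\alpha(f_U-T_{a_U})(x)|+|\nabla^\alpha(T_{a_U}-P)(x)|
\le CM(x)r^{k-|\alpha|}.
\]
Indeed, the first term vanishes unless $U$ is inner, in which case
\eqref{eq:taylor} applies on the segment $[a_U,x]\subset U\subset D$. The second term
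is handled by Lemma~\ref{lma:anchor}\,\ref{it:join} and Lemma~\ref{lma:chain}. Near
$x$ we have $v-P=\sum_{U\ni x}\psi_U(f_U-P)$, and $\nabla^kP=0$. The Leibniz rule and
\eqref{eq:pu} now give \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=|\nabla^ku|$ in $\Omega$ and $g=0$ elsewhere, and let $g_r(x)$ be the mean of
$g$ over $B(x,17r)$. Then $g_r\to g$ in $L^p(\R^2)$ as $r\to0$. Let $w_r$ be the
convolution of $u$ with a standard mollifier supported in $B(0,r/4)$. It is smooth
in $\{d>r/4\}$, and
\begin{equation}\label{eq:moll}
|\nabla^kw_r(y)|\le Cr^{-2}\int_{B(y,r/4)}g\le Cg_r(x)
\qquad\text{if }d(y)>r/4\text{ and }|x-y|<16r.
\end{equation}

Given $\delta>0$, choose a domain $\Omega_0$ with $\overline{\Omega_0}\subset\Omega$
and $\|g\|_{L^p(\Omega\setminus\Omega_0)}<\delta$. If
$3r<\dist(\Omega_0,\partial\Omega)$, then the connected set $B(\Omega_0,2r)$ lies in
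a component $D$ of $\{d>r\}$, and $B(D,r/2)\subset\{d>r/4\}$. By
Proposition~\ref{prop:ext} and \eqref{eq:moll}, there is
$v_r\in W^{k,\infty}(\Omega)\cap C^\infty(\Omega)$ with
\begin{equation}\label{eq:vr}
v_r=w_r\ \text{ in }\Omega_0,\qquad |\nabla^kv_r|\le Cg_r\ \text{ in }\Omega.
\end{equation}
Therefore
\[
\|\nabla^k(u-v_r)\|_{L^p(\Omega)}
\le\|\nabla^k(u-w_r)\|_{L^p(\Omega_0)}+\|g\|_{L^p(\Omega\setminus\Omega_0)}
+C\|g_r\|_{L^p(\Omega\setminus\Omega_0)}.
\]
As $r\to0$, the right-hand side tends to
$(1+C)\|g\|_{L^p(\Omega\setminus\Omega_0)}<(1+C)\delta$. It remains to take
$\delta=\epsilon/(1+C)$ and $r$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Define $g_r$, $w_r$ and $\Omega_0$ as above, and let
$3r<\dist(\Omega_0,\partial\Omega)$. It suffices to find $v_r\in C^\infty(\R^2)$
satisfying \eqref{eq:vr}.

Let $\Omega_\infty$ be the unbounded component of $\R^2\setminus\overline\Omega$.
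Choose a finite set $Z\subset\Omega_\infty$ with $\partial\Omega\subset B(Z,r/4)$ and
an open disk $B\supset\overline\Omega$. Join each point of $Z$ to $\R^2\setminus B$
by a curve in $\Omega_\infty$. Together with $\Sph\setminus B$, these curves form a
compact connected set that misses $\overline\Omega$. The component $\Omega'$ of its
complement that contains $\overline\Omega$ is thus a bounded simply connected
domain. The function $d'=\dist(\cdot,\R^2\setminus\Omega')$ satisfies $d'\ge d$
everywhere and $d'<r/4$ on $\partial\Omega$.

Let $D'$ be the component of $\{d'>r\}$ that contains $B(\Omega_0,2r)$. On
$B(D',r/2)$ we have $d'>r/2$, so every point of this set is at distance more than
$r/4$ from $\partial\Omega$. The set is connected and meets $\Omega$, so it lies in
$\{d>r/4\}$. Hence we may apply Proposition~\ref{prop:ext} to $\Omega'$, $D'$ and
$w_r$. By \eqref{eq:moll}, we obtain a function in $C^\infty(\Omega')$ that satisfies
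\eqref{eq:vr}, with $C$ still depending only on $k$. Multiplying it by a function in
$C_c^\infty(\Omega')$ that equals $1$ on $\overline\Omega$ gives $v_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GT}
A.~Giacomini and P.~Trebeschi, \emph{A density result for Sobolev spaces in dimension
two, and applications to stability of nonlinear Neumann problems}, J. Differential
Equations \textbf{237} (2007), 27--60.

\bibitem{J}
P.~W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev
spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem{KRZ}
P.~Koskela, T.~Rajala and Y.~R.-Y. Zhang, \emph{A density problem for Sobolev spaces
on Gromov hyperbolic domains}, Nonlinear Anal. \textbf{154} (2017), 189--209.

\bibitem{KZ}
P.~Koskela and Y.~R.-Y. Zhang, \emph{A density problem for Sobolev spaces on planar
domains}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1--14.

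\bibitem{Lewis}
J.~L. Lewis, \emph{Approximation of Sobolev functions in Jordan domains}, Ark. Mat.
\textbf{25} (1987), 255--264.

\bibitem{MS}
N.~G. Meyers and J.~Serrin, \emph{$H=W$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{51}
(1964), 1055--1056.

\bibitem{Nandi}
D.~Nandi, \emph{A density result for homogeneous Sobolev spaces}, arXiv:1803.08715.

\bibitem{NRS}
D.~Nandi, T.~Rajala and T.~Schultz, \emph{A density result for homogeneous Sobolev
spaces on planar domains}, Potential Anal. \textbf{51} (2019), 483--498;
arXiv:1801.02824.

\bibitem{OFarrell}
A.~G. O'Farrell, \emph{An example on Sobolev space approximation}, Bull. London Math.
Soc. \textbf{29} (1997), 470--474.

\bibitem{OR}
W.~A. Ortiz and T.~Rajala, \emph{A density result on Orlicz-Sobolev spaces in the
plane}, arXiv:1807.05349.

\bibitem{Pommerenke}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

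\bibitem{Rempe}
L.~Rempe, \emph{Prime ends and local connectivity}, arXiv:math/0309022.

\bibitem{RW}
M.~Roginskaya and M.~Wojciechowski, \emph{Bounded approximation property for Sobolev
spaces on simply-connected planar domains}, arXiv:1401.7131.

\bibitem{Rudin}
W.~Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, New York,
1987.

\bibitem{VW}
V.~Vellis and J.-M. Wu, \emph{Sets of constant distance from a Jordan curve},
arXiv:1311.2104.

\bibitem{Whitney}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed
sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
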